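\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\p{\mathbb{P}}
\def\D{\mathbb{D}}
\def\X{\mathcal{X}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\d{\,\mathrm{d}}
\def\id{\mathds{1}}

\title{Choquet rank-dependent utility without risk symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Oosten and Wang characterized Choquet rank-dependent utility by four regularity axioms and two structural axioms, risk symmetry and subjective comonotonic independence. We prove that risk symmetry is redundant and that the other five axioms are logically independent. Moreover, once certainty equivalents and subjective mixtures are well defined, subjective comonotonic independence yields a Choquet representation with a continuous cardinal utility under the continuity axiom alone, and also under the two monotonicity axioms alone. These are the only two minimal subsets of the six axioms that force a Choquet representation, and neither result needs an unambiguous source. It is enough to impose independence for mixtures with binary acts. Mixtures with constants are not enough, and we characterize the larger model that they give.
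\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

The Choquet expected utility (CEU) model of \cite{S89} rests on a single structural axiom, comonotonic independence. The axiom refers to mixtures of acts, and in Schmeidler's setting these are supplied by lotteries. As a consequence, expected utility for risk is built into the model. To allow for the rank-dependent utility of \cite{Q82}, one can move to the Savage setting, but mixtures must then be recovered from the preferences.

\cite{GMMS01,GMMS03} showed how to do this in two stages. In the first stage, an axiom of bisymmetry type produces a cardinal utility. Such axioms go back to \cite{A48}, and they underlie the foundations of \cite{N90}, \cite{G92}, and \cite{CK94}. In the second stage, a behaviorally defined average of two outcomes is identified with their utility midpoint, and Schmeidler's axiom is imposed on the resulting subjective mixtures. \cite{GP20} later carried out the first stage under local conditions that do not require global monotonicity. A different route to the CEU model, which does not use these mixtures, is the tradeoff technique of \cite{KW03}.

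The Choquet rank-dependent utility (CRDU) model, which originates with \cite{TF95}, splits the capacity of the CEU model into a probability distortion and a part that describes ambiguity. It has been axiomatized by \cite{B25} and, with an exogenous unambiguous source, by \cite{VW25}. The main theorem of the latter paper follows the two stages above. It uses four regularity axioms, risk symmetry (RS) for the first stage, and subjective comonotonic independence (SCI) for the second.

We show that the first stage can be omitted, because (SCI) produces the cardinal utility by itself. This is not a formal consequence of the definitions. The subjective mixture solves an equation in which both sides increase with the outcomes being mixed, so without (RS) it is not even evident that the mixture is monotone. We then determine, for every subset of the six axioms, whether it forces a Choquet representation when certainty equivalents and mixtures are well defined. Either continuity or the two monotonicity axioms can be given up. Without monotonicity we obtain the nonmonotonic Choquet integrals of \cite{DW01}, applied to a utility that is derived from the preferences. Without continuity the utility is still continuous, but the distortion may jump.

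The proofs use ideas from the theory of means. \cite{RN49} and \cite{K49} showed that continuous, strictly increasing, symmetric, self-distributive means are quasi-arithmetic. We reduce our problem to a restricted self-distributive law and apply the dyadic construction of \cite{A48}. \cite{BKS21} and \cite{KO26} proved that strictly increasing bisymmetric means are automatically continuous. We follow the former in proving continuity by excluding gaps in the dyadic scale. The latter, like us, transfer identities to an implicitly defined midpoint through its uniqueness. Their theorems do not apply directly here, since the certainty equivalent is not known to be bisymmetric and the mixture is not known to be increasing. Indeed, \cite{A48} and \cite{KO26} deduce the identity \eqref{eq:E} below from bisymmetry, whereas we start from that identity on rank-ordered pairs.

Section \ref{sec:prelim} fixes notation and recalls the six axioms. Section \ref{sec:ax} presents the characterization of the CRDU model in Theorem \ref{th:main} and the underlying Choquet representation in Theorem \ref{th:choquet}. Section \ref{sec:sharp} shows that these results are sharp: Theorem \ref{th:minimal} lists all sufficient sets of axioms, and Theorem \ref{th:const} treats mixtures with constants. Section \ref{sec:con} concludes, and the proofs are in the appendices.

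\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Let $(\Omega,\F)$ be a measurable space and let $\X$ be the set of \emph{acts}, the bounded measurable real functions on it. Real numbers stand for constant acts. An act is \emph{simple} if it takes finitely many values and \emph{binary} if it takes at most two. The act $xAy$ equals $x$ on $A$ and $y$ elsewhere. Acts $X,Y$ are \emph{comonotonic} if there are no states $\omega,\omega'$ with $X(\omega)>X(\omega')$ and $Y(\omega)<Y(\omega')$. The word ``increasing'' is used in the weak sense.

A set function $v:\F\to\R$ is \emph{normalized} if $v(\varnothing)=0$ and $v(\Omega)=1$. It is a \emph{capacity} if it is normalized and increasing, and it is \emph{continuous} if $v(A_n)\to v(A)$ whenever $A_n\uparrow A$ or $A_n\downarrow A$. For normalized $v$, the Choquet integral of $\xi\in\X$ is
$$\int\xi\d v=k+\int_k^\infty v(\xi>t)\d t,\qquad\text{where }k\le\inf\xi,$$
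provided that the Riemann integral exists. It exists if $v$ is a capacity or is continuous, since the integrand then has finite one-sided limits everywhere and vanishes for large $t$. For every normalized $v$,
\begin{equation}\label{eq:chain}
\int\Big(k+\sum_{i=1}^na_i\id_{A_i}\Big)\d v=k+\sum_{i=1}^na_iv(A_i)\qquad\text{if }a_1,\dots,a_n\ge0\text{ and }A_1\supseteq\dots\supseteq A_n.
\end{equation}
Two comonotonic simple acts can be written in this form with a common chain, so the integral is additive on such pairs.

A \emph{preference relation} $\succsim$ is a total preorder on $\X$, with indifference $\simeq$ and strict part $\succ$. A \emph{utility function} is a continuous strictly increasing $u:\R\to\R$. A \emph{Choquet representation} of $\succsim$ consists of a utility function $u$ and a normalized $v$ such that $X\mapsto\int u(X)\d v$ is defined on $\X$ and represents $\succsim$.

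\subsection{The Savage setting with pure risk and subjective mixtures}

In the \emph{Savage setting with pure risk} of \cite{VW25}, a sub-$\sigma$-algebra $\G\subseteq\F$ carries an atomless probability measure $\p$. We write $\X(\G)$ for the $\G$-measurable acts, and we call $A\in\G$ a \emph{coin flip} if $\p(A)=1/2$. A \emph{CRDU preference relation} is one that is represented by
$$X\mapsto\int u(X)\d(g\circ\nu),$$
where $u$ is a utility function, $g$ is an increasing homeomorphism of $[0,1]$, and $\nu$ is a continuous capacity with $\nu|_\G=\p$. The four regularity axioms are as follows.
\begin{enumerate}[(SRM)]\setlength{\itemsep}{1pt}
\item[(RC)] Risk conformity: Acts in $\X(\G)$ with the same distribution under $\p$ are indifferent.
\item[(M)] Monotonicity: If $X\ge Y$ pointwise, then $X\succsim Y$.
\item[(SRM)] Strict risk monotonicity: If $X,Y\in\X(\G)$, $\p(X\ge Y)=1$, and $\p(X>Y)>0$, then $X\succ Y$.
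\item[(C)] Continuity: The sets $\{Y:Y\succsim X\}$ and $\{Y:X\succsim Y\}$ are closed under pointwise limits of uniformly bounded sequences, for each $X\in\X$.
\end{enumerate}

Fix an event $R\in\F$. In the Savage setting with pure risk, $R$ is always taken to be a coin flip. The structural axioms refer to certainty equivalents and mixtures. Since we will drop regularity axioms, we state separately that these objects are well defined.
\begin{enumerate}[(SRM)]
\item[(W)] Well-posedness: For real $x>y$ we have $x\succ y$. Each $X\in\X$ is indifferent to a constant $c_X$. For $x\ge y$, exactly one $z\in[y,x]$ satisfies
\begin{equation}\label{eq:avg}
xRy\simeq c_{xRz}Rc_{zRy}.
\end{equation}
\end{enumerate}
This $z$ is the preference average of \cite{GMMS03}. We denote it by $x\oplus y=y\oplus x$ and define the \emph{subjective mixture} $X\oplus Y$ state by state. The four regularity axioms imply (W), and they hold for every CRDU preference relation \citep[Propositions 1, 4, and 5]{VW25}. The structural axioms are the following.
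\begin{enumerate}[(SRM)]\setlength{\itemsep}{1pt}
\item[(RS)] Risk symmetry: If $A$ is a coin flip, $x\ge y$, and $z,z'\in[y,x]$, then $c_{xAz}Ac_{z'Ay}\simeq c_{xAz'}Ac_{zAy}$.
\item[(SCI)] Subjective comonotonic independence: If $X,Y,Z\in\X$ are pairwise comonotonic and $X\simeq Y$, then $X\oplus Z\simeq Y\oplus Z$.
\end{enumerate}
When regularity is not assumed, (SCI) applies whenever the two mixtures are measurable, as they always are for simple acts. Theorem 1 of \cite{VW25} states that (RC), (M), (SRM), (C), (RS), and (SCI) together characterize CRDU preference relations.

\section{Axioms and representation}\label{sec:ax}

We will need only the following special case of (SCI).
\begin{enumerate}[(SRM)]
\item[(SBI)] Subjective binary independence: If $X$ is simple and $Z$ is binary and comonotonic with $X$, then $X\oplus Z\simeq c_X\oplus Z$.
\end{enumerate}
We also use versions of the regularity axioms that concern only bets with a fixed stake.
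\begin{enumerate}[(SRM0)]\setlength{\itemsep}{1pt}
\item[(RC$_0$)] If $A,B\in\G$ and $\p(A)=\p(B)$, then $\id_A\simeq\id_B$.
\item[(M$_0$)] If $A,B\in\F$ and $A\supseteq B$, then $\id_A\succsim\id_B$.
\item[(SRM$_0$)] If $A,B\in\G$, $A\supseteq B$, and $\p(A)>\p(B)$, then $\id_A\succ\id_B$.
\item[(C$_0$)] If $A_n\uparrow A$ or $A_n\downarrow A$ in $\F$, then $c_{\id_{A_n}}\to c_{\id_A}$.
\end{enumerate}

\begin{theorem}\label{th:main}
In the Savage setting with pure risk, the following are equivalent for a preference relation $\succsim$.
\begin{enumerate}[(i)]\setlength{\itemsep}{1pt}
\item It is a CRDU preference relation.
\item It satisfies (RC), (M), (SRM), (C), and (SCI).
\item It satisfies (W), (C), and (SBI), together with (RC$_0$), (M$_0$), and (SRM$_0$).
\item It satisfies (W), (M), (SRM), and (SBI), together with (RC$_0$) and (C$_0$).
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is the theorem of \cite{VW25} with (RS) deleted and nothing added. In (iii) and (iv), the axioms on bets serve only to write the set function as $g\circ\nu$. The functional form comes from the next theorem, which involves no unambiguous source and applies even with two states. In it, (SRM) is replaced by the following condition, which (SRM) implies when $R$ is a coin flip.
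\begin{enumerate}[(SRM)]
\item[(SM)] Strict monotonicity on $R$: If $x\ge x'$, $y\ge y'$, and $(x,y)\ne(x',y')$, then $xRy\succ x'Ry'$.
\end{enumerate}

\begin{theorem}\label{th:choquet}
Let $(\Omega,\F)$ be any measurable space, let $R\in\F$, and let $\succsim$ satisfy (W). Assume either (C), or both (M) and (SM). Then
$$\text{(SCI)}\iff\text{(SBI)}\iff\ \succsim\text{ has a Choquet representation }(u,v).$$
In that case $u$ is unique up to positive affine transformations, $v$ is unique, and
\begin{equation}\label{eq:mid}
u(x\oplus y)=\frac{u(x)+u(y)}2\qquad\text{for all }x,y.
\end{equation}
Moreover, $v$ is continuous under (C), and it is a capacity under (M).
\end{theorem}

\begin{remark}
If (C$_0$) is removed from Theorem \ref{th:main}(iv), the proof still gives a Choquet representation in which $v$ is a capacity and $v|_\G=g\circ\p$ for a strictly increasing, possibly discontinuous $g$. This accommodates, for example, the neo-additive weighting functions of \cite{CEG07} with positive slope. Their jumps at $0$ and $1$ are excluded by (C).
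\end{remark}

The main step in Theorem \ref{th:choquet} is \eqref{eq:mid}. It follows by applying the next result to $M(x,y)=c_{xRy}$.

\begin{proposition}\label{pr:key}
Let $J\subseteq\R$ be a nondegenerate interval, and let $M:J^2\to J$ satisfy $M(x,x)=x$. Suppose that for all $x\ge y$ the equation
\begin{equation}\label{eq:def}
M\big(M(x,z),M(z,y)\big)=M(x,y)
\end{equation}
has exactly one solution $z\in[y,x]$, denoted by $x\oplus y=y\oplus x$, and that
\begin{equation}\label{eq:D}
M(x,y)\oplus z=M(x\oplus z,\,y\oplus z),\qquad x,y,z\in J.
\end{equation}
Consider also the identity
\begin{equation}\label{eq:E}
M(x,y)\oplus M(x',y')=M(x\oplus x',\,y\oplus y'),\qquad x\ge y,\ x'\ge y'.
\end{equation}
Assume one of the following:
\begin{enumerate}[(a)]\setlength{\itemsep}{1pt}
\item $M$ is continuous, and $y\le M(x,y)\le x$ whenever $x\ge y$;
\item $J=\R$, $M$ is continuous, and \eqref{eq:E} holds;
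\item $J=\R$, $M$ is strictly increasing in each variable, and \eqref{eq:E} holds.
\end{enumerate}
Then \eqref{eq:mid} holds for some continuous strictly increasing $u:J\to\R$.
\end{proposition}

Case (a) also covers abstract outcomes. Let $\mathcal O$ be a connected separable topological space, and take as acts the finite-valued maps $\Omega\to\mathcal O$ with measurable level sets. Comonotonicity now refers to the preference order on $\mathcal O$. A preference average of $x\succsim y$ is any $z$ with $x\succsim z\succsim y$ that satisfies \eqref{eq:avg}.

\begin{corollary}\label{co:general}
Let $\succsim$ be a total preorder on these acts under which not all outcomes are indifferent. Suppose that $X\succsim Y$ whenever $X(\omega)\succsim Y(\omega)$ for all $\omega$, and that $\{(x,y):xRy\succsim X\}$ and $\{(x,y):X\succsim xRy\}$ are closed in $\mathcal O^2$ for every $X$. Then (SCI) holds for all choices of preference averages if and only if $\succsim$ is represented by $X\mapsto\int u(X)\d v$ for a continuous $u:\mathcal O\to\R$ and a capacity $v$ with $0<v(R)<1$.
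\end{corollary}

The corresponding result of \citet[Proposition 9]{GMMS01}, on which \cite{VW25} rely, assumes in addition an axiom of bisymmetry type, their (A6).

\section{Sharpness of the axioms}\label{sec:sharp}

\subsection{Minimal sets of axioms}

Let $\mathfrak A$ be a subset of the six axioms (RC), (M), (SRM), (C), (RS), and (SCI). We say that $\mathfrak A$ \emph{forces} a property if, in every Savage setting with pure risk, every preference relation satisfying (W) and $\mathfrak A$ has that property.

\begin{theorem}\label{th:minimal}
\begin{enumerate}[(i)]
\item $\mathfrak A$ forces a Choquet representation if and only if it contains (SCI) and (C), or it contains (SCI), (M), and (SRM).
\item $\mathfrak A$ forces the CRDU model if and only if it contains (RC), (M), (SRM), (C), and (SCI). None of these five axioms follows from the other four together with (W) and (RS).
\end{enumerate}
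\end{theorem}

Thus (RS) is the only redundant axiom, and adding it never turns an insufficient set into a sufficient one.

\subsection{Mixtures with constants}

Axiom (SBI) mixes a simple act $X$ with a binary act $Z$. No bound can be placed on the number of values of $X$, as relation (E1) in Appendix \ref{ap:sharp} shows. We next ask what happens if $Z$ takes only one value.
\begin{enumerate}[(SRM)]
\item[(SKI)] Subjective constant independence: For all $X\in\X$ and $z\in\R$, $X\oplus z\simeq c_X\oplus z$.
\end{enumerate}

\begin{theorem}\label{th:const}
Let $(\Omega,\F)$ be any measurable space, let $R\in\F$, and let $\succsim$ satisfy (W), (M), and (C). Then (SKI) holds if and only if $\succsim$ is represented by $X\mapsto I(u(X))$, where $u$ is a utility function and $I:\X\to\R$ satisfies
\begin{equation}\label{eq:I}
I(\xi+k)=I(\xi)+k\quad\text{and}\quad I(2\xi)=2I(\xi),\qquad\xi\in\X,\ k\in\R.
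\end{equation}
In that case \eqref{eq:mid} holds.
\end{theorem}

So constants suffice to identify a cardinal utility. However, $I$ need only be homogeneous for powers of two, and the next example shows that (RS) can then fail. Discrete homogeneity of this kind is familiar from the structures of scale type $(1,2)$ in \cite{LN85}.

\begin{example}\label{ex:log}
Let $\F=\G$, let $\psi(t)=t\sin(2\pi\log_2t)$ for $t>0$ and $\psi(0)=0$, and let $\succsim$ be represented by
$$c_X=\E[X]+\frac1{30}\,\psi\big(\E\big|X-\E[X]\big|\big).$$
We verify in Appendix \ref{ap:sharp} that $\succsim$ satisfies (RC), (M), (SRM), (C), and (SKI), but not (RS). Hence ``binary'' cannot be replaced by ``constant'' in (SBI).
\end{example}

\section{Conclusion}\label{sec:con}

Under the regularity axioms of \cite{VW25}, subjective comonotonic independence alone characterizes the CRDU model (Theorem \ref{th:main}), and the resulting five axioms are independent (Theorem \ref{th:minimal}). Given well-posedness, the Choquet form requires either continuity or the two monotonicity axioms (Theorem \ref{th:choquet}). The unambiguous source is used only to separate the distortion from the ambiguity component. Finally, independence is needed only for mixtures with binary acts, while mixtures with constants give a strictly larger model (Theorem \ref{th:const}).

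\appendix

\begin{center}\Large Appendices: Proofs and auxiliary results\end{center}

Appendices \ref{ap:ax} and \ref{ap:sharp} use Proposition \ref{pr:key}, which is proved independently in Appendix \ref{ap:key}. We use two classical facts: a continuous midpoint-preserving function on an interval is affine, and an additive function on $[0,\infty)$ that is continuous or monotone is linear.

\section{Results and proofs for Section \ref{sec:ax}}\label{ap:ax}

\begin{lemma}\label{le:basic}
Let $\succsim$ satisfy (W).
\begin{enumerate}[(i)]
\item Under (C), if a uniformly bounded sequence $(X_n)$ converges pointwise to $X$, then $c_{X_n}\to c_X$.
\item Let $u$ be a utility function and let $h:[0,\infty)\to\R$ satisfy $h(2t)=2h(t)$. If $u(c_{xRy})=u(y)+h(u(x)-u(y))$ for all $x\ge y$, then \eqref{eq:mid} holds. In particular, \eqref{eq:mid} holds in every Choquet representation.
\end{enumerate}
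\end{lemma}

\begin{proof}
(i) If $c_{X_n}\ge r$ along a subsequence, then $X\succsim r$ by (C), so $c_X\ge r$. Hence $\limsup c_{X_n}\le c_X$. The bound for the lower limit is symmetric.

(ii) Let $x\ge y$, put $\delta=(u(x)-u(y))/2$, and let $z\in[y,x]$ satisfy $u(z)=u(y)+\delta$. Then $u(c_{zRy})=u(y)+h(\delta)$ and $u(c_{xRz})=u(c_{zRy})+\delta$. The certainty equivalent of $c_{xRz}Rc_{zRy}$ therefore has utility $u(y)+2h(\delta)=u(c_{xRy})$. By uniqueness, $z=x\oplus y$. For a Choquet representation, take $h(t)=v(R)t$.
\end{proof}

Suppose that (SBI) holds, that $X$ is simple, and that $Z$ is binary and comonotonic with $X$. Applying (SBI) to $(X,Z)$ and then to $(Z,c_X)$ gives $X\oplus Z\simeq c_X\oplus Z\simeq c_X\oplus c_Z$, that is,
\begin{equation}\label{eq:hom}
c_{X\oplus Z}=c_X\oplus c_Z.
\end{equation}
With $M(x,y)=c_{xRy}$ and $X=xRy$, the choice $Z=z$ gives \eqref{eq:D}, and the choice $Z=x'Ry'$ gives \eqref{eq:E}.

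\begin{lemma}\label{le:simple}
Let $u$ be continuous and strictly increasing on a nondegenerate interval $J$, and let $\oplus$ satisfy \eqref{eq:mid}. Let $X\mapsto c_X$ map the $J$-valued simple acts into $J$, with $c_x=x$ for constants. Suppose that \eqref{eq:hom} holds whenever $Z$ is binary and comonotonic with $X$, and that $c$ is increasing or is continuous under uniform convergence. Then there is a normalized $v$ such that $u(c_X)=\int u(X)\d v$ for all $J$-valued simple $X$. If $c$ is increasing, then $v$ is a capacity.
\end{lemma}

\begin{proof}
After adding a constant to $u$, we may assume that $0$ is interior to $u(J)$. Define $I(u(X))=u(c_X)$. By \eqref{eq:mid} and \eqref{eq:hom}, $I((\xi+\zeta)/2)=(I(\xi)+I(\zeta))/2$ for $u(J)$-valued comonotonic simple $\xi,\zeta$ with $\zeta$ binary. In particular, $I(\xi/2)=I(\xi)/2$. We can therefore extend $I$ to all simple $\xi$ by setting $I(\xi)=2^nI(2^{-n}\xi)$ for large $n$. The extension inherits monotonicity or continuity from $c$. It satisfies $I(k)=k$ for constants, and $I(\xi+\zeta)=I(\xi)+I(\zeta)$ whenever $\zeta$ is binary and comonotonic with $\xi$.

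Put $v(A)=I(\id_A)$. The function $t\mapsto I(t\id_A)$ is additive on $[0,\infty)$ and is increasing or continuous, so it equals $tv(A)$. Write a simple $\xi$ as in \eqref{eq:chain} and add the terms $a_i\id_{A_i}$ one at a time. This gives $I(\xi)=\int\xi\d v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:choquet}]
(SCI) implies (SBI) by taking $Y=c_X$.

Assume (SBI). Under (C), $M$ is continuous by Lemma \ref{le:basic}(i). Under (SM), it is strictly increasing in each variable. Thus case (b) or (c) of Proposition \ref{pr:key} gives a utility function satisfying \eqref{eq:mid}, and we normalize it by $u(0)=0$ and $u(1)=1$. By Lemma \ref{le:simple}, $u(c_X)=\int u(X)\d v$ for simple $X$. In particular,
\begin{equation}\label{eq:v}
v(A)=u(c_{\id_A}),\qquad A\in\F,
\end{equation}
so $v$ is continuous under (C) and is a capacity under (M).

For general $X\in\X$, let $\xi=u(X)$ and $\xi_n=\lceil n\xi\rceil/n$. As $u(\R)$ is open and $X$ is bounded, the simple acts $X_n=u^{-1}(\xi_n)$ and $Y_n=u^{-1}(\xi_n-1/n)$ are defined for large $n$. They converge uniformly to $X$, and $Y_n\le X\le X_n$. For an integer $k\le\inf\xi$, convergence of Riemann sums gives
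$$u(c_{X_n})=\int\xi_n\d v=k+\frac1n\sum_{j\ge nk}v(\xi>j/n)\longrightarrow\int\xi\d v.$$
Under (C), $c_{X_n}\to c_X$. Under (M), $u(c_{X_n})-1/n=u(c_{Y_n})\le u(c_X)\le u(c_{X_n})$. In both cases $u(c_X)=\int u(X)\d v$, so $(u,v)$ is a Choquet representation.

Conversely, let $(u,v)$ be a Choquet representation. Then $u(c_X)=\int u(X)\d v$, and \eqref{eq:mid} holds by Lemma \ref{le:basic}(ii). By \eqref{eq:chain}, we get \eqref{eq:hom} for all comonotonic simple acts. The map $c$ is continuous under uniform convergence, by Lemma \ref{le:basic}(i) under (C), and because $v$ is a capacity under (M). The approximation $X\mapsto X_n$ preserves comonotonicity, so \eqref{eq:hom} extends to all comonotonic acts. This gives (SCI).

If $u$ and $\tilde u$ both satisfy \eqref{eq:mid}, then $\tilde u\circ u^{-1}$ preserves midpoints and is therefore affine. Uniqueness of $v$ follows from \eqref{eq:v}.
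\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A CRDU preference relation satisfies the four regularity axioms and (W), so it satisfies (SCI) by Theorem \ref{th:choquet}. Thus (i) implies (ii). Statement (ii) implies (W), and hence both (iii) and (iv), with (C$_0$) given by Lemma \ref{le:basic}(i).

Assume (iii) or (iv). In either case all four axioms on bets hold, and Theorem \ref{th:choquet} gives a Choquet representation satisfying \eqref{eq:v}. By (M$_0$) and (C$_0$), $v$ is a continuous capacity. By (RC$_0$), $v|_\G=g\circ\p$ for some $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$. Since $\p$ is atomless, there is a $\G$-measurable $U$ that is uniformly distributed on $(0,1)$, and $g(p)=v(U\le p)=v(U<p)$. Hence $g$ is strictly increasing by (SRM$_0$), and it is right and left continuous by the continuity of $v$. Then $\nu=g^{-1}\circ v$ is a continuous capacity with $\nu|_\G=\p$, which proves (i).
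\end{proof}

\begin{proof}[Proof of Corollary \ref{co:general}]
By \cite{D54}, a total preorder with closed contour sets on a connected separable space has a continuous real representation. Let $w:\mathcal O\to J$ be such a representation on outcomes, onto a nondegenerate interval $J$. By monotonicity, we may identify each act $X$ with $w(X)$. The sets $\{x:x\succsim X\}$ and $\{x:X\succsim x\}$ are closed and nonempty and cover $\mathcal O$, so certainty equivalents exist.

The resulting $M:J^2\to J$ is increasing, and $(x,y)\mapsto M(w(x),w(y))$ is continuous on $\mathcal O^2$ by hypothesis. Each section of $M$ is thus increasing with an interval as its range, and hence continuous. Being increasing and separately continuous, $M$ is continuous. The left side of \eqref{eq:def} is at most $M(x,y)$ at $z=y$ and at least $M(x,y)$ at $z=x$, so a solution exists in $[y,x]$.

If (SCI) holds for all choices of preference averages, then taking $X=Y$ and $Z$ constant shows that this solution is unique in $J$. As before we get \eqref{eq:hom} and \eqref{eq:D}. Proposition \ref{pr:key}(a) and Lemma \ref{le:simple} then give the representation, with utility $u\circ w$.

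In any such representation, with $a=v(R)$, the utilities of the two sides of \eqref{eq:def} differ by $a(1-a)(2u(z)-u(x)-u(y))$. So uniqueness forces $0<a<1$. Conversely, if $0<a<1$, then the preference averages are exactly the utility midpoints, and (SCI) follows from \eqref{eq:chain}.
\end{proof}

\section{Proofs for Section \ref{sec:sharp}}\label{ap:sharp}

\begin{proof}[Proof of Theorem \ref{th:minimal}]
Sufficiency follows from Theorems \ref{th:main} and \ref{th:choquet}. For necessity, let $\Omega=[0,1]\times\{0,1\}$ with its Borel sets. Let $\G$ be generated by the first coordinate, which is uniform under $\p$. Let $\mu_i$ be Lebesgue measure on $[0,1]\times\{i\}$, with expectation $\E_i$. Fix an integer $n\ge1$ and an additive nonlinear $\phi:\R\to\R$, and put
$$d(X)=\inf\big\{\E_0[\operatorname{dist}(X,F)]:F\subseteq\R,\ 1\le|F|\le2n\big\}.$$
We define seven preference relations by their certainty equivalents.
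\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
& $c_X$ & axioms satisfied\\ \hline
(E1) & $\E_0[X]+d(X)/2$ & all but (SCI)\\
(E2) & $\E_0[X^+]$ if this is positive, and $\E_0[X]$ otherwise & all but (SRM), (C)\\
(E3) & $\E_0[X]+\phi(\E_1[X]-\E_0[X])$ & all but (M), (C)\\
(E4) & $\int_0^12tX(t,0)\d t$ & all but (RC)\\
(E5) & $2\E_1[X]-\E_0[X]$ & all but (M)\\
(E6) & $\int X\d(g\circ\mu_0)$, with $g(p)=\min\{3p/2,1\}$ & all but (SRM)\\
(E7) & $\int X\d(g\circ\mu_0)$, with $g(p)=p/2$ for $p<1$ and $g(1)=1$ & all but (C)\\ \hline
\end{tabular}
\end{center}
It suffices to verify (W) and the last column, and to show that (E1)--(E3) have no Choquet representation. For these three relations, the failure of the excepted axioms then follows from Theorem \ref{th:choquet}.

Consider any relation other than (E2). For each coin flip $A$ there is $a\in(0,1)$ such that $c_{xAy}=ax+(1-a)y$ for $x\ge y$. Hence (W) and (RS) hold, and $x\oplus y=(x+y)/2$. In (E3)--(E7), $c$ is additive on comonotonic pairs, so (SCI) holds. Their regularity properties can be read from the formulas. Note that (E3) and (E5) reduce to the expectation on $\X(\G)$, that $g$ has a flat part in (E6), and that $g$ jumps at $1$ in (E7). For (E1), the four regularity axioms hold because $d$ depends only on the distribution under $\mu_0$ and $|d(X)-d(Y)|\le\E_0|X-Y|$.

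If (E1) or (E3) had a Choquet representation, then $u$ would be affine by Lemma \ref{le:basic}(ii). We would thus have $c_X=\int X\d v$ with $v(A)=c_{\id_A}$. For (E1) this means $v=\mu_0$ and $d\equiv0$. But $d(X)>0$ for $X(t,i)=t$, since the points within $1/(8n)$ of $F$ have measure at most $1/2$. For (E3), taking $A=[0,1]\times\{1\}$ would give $\phi(t)=c_{t\id_A}=tv(A)$ for $t\ge0$, so $\phi$ would be linear. Observe also that (E1) satisfies every instance of (SBI) in which $X$ takes at most $n$ values, because $d$ vanishes on all the acts involved.

Relation (E2) satisfies (RC) and (M), and $c_X^+=\E_0[X^+]$. For every coin flip, $M(x,y)$ equals $(x^++y^+)/2$ if $\max\{x,y\}>0$, and $(x+y)/2$ otherwise. Hence $M(M(x_1,x_2),M(x_3,x_4))$ equals $\frac14\sum x_i^+$ if some $x_i$ is positive, and $\frac14\sum x_i$ otherwise. This expression is symmetric, so (RS) holds. It also shows that the only solution of \eqref{eq:def} in $[y,x]$ is $z=M(x,y)$. Thus (W) holds with $\oplus=M$, and $(X\oplus Z)^+=(X^++Z^+)/2$. If $c_X>0$ or $c_Z>0$, both sides of \eqref{eq:hom} equal $(c_X^++c_Z^+)/2$. Otherwise $X,Z\le0$ almost surely under $\mu_0$, and both sides equal $(c_X+c_Z)/2$. So (SCI) holds.

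Finally, in (E2) we have $c_{1R0}=c_{1R(-1)}=1/2$. In a Choquet representation the first equality would force $v(R)=1$, and then $c_{1R0}=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:const}]
The function $M(x,y)=c_{xRy}$ is continuous and increasing. By Lemma \ref{le:first}(iii) below, $\oplus$ is continuous, so mixtures of acts are acts.

Assume (SKI). Taking $X=xRy$ gives \eqref{eq:D}, so Proposition \ref{pr:key}(a) gives a utility function satisfying \eqref{eq:mid}, and we may take $u(0)=0$. Define $I(u(X))=u(c_X)$. Then (SKI) says that $I((\xi+k)/2)=(I(\xi)+k)/2$ for $\xi=u(X)$ and $k\in u(\R)$. The case $k=0$ allows us to extend $I$ to $\X$ by $I(\xi)=2^nI(2^{-n}\xi)$ for large $n$. The extension satisfies $I(2\xi)=2I(\xi)$ and, for large $n$,
$$I(\xi+k)=2^{n+1}I\big((2^{-n}\xi+2^{-n}k)/2\big)=I(\xi)+k.$$

Conversely, \eqref{eq:I} gives $I(k)=k$, so $u(c_X)=I(u(X))$. Lemma \ref{le:basic}(ii) with $h(t)=I(t\id_R)$ gives \eqref{eq:mid}. Hence $u(c_{X\oplus z})=I((u(X)+u(z))/2)=u(c_X\oplus z)$, which is (SKI).
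\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex:log}]
We have $|\psi'|\le1+2\pi/\ln2<11$, and $X\mapsto\E|X-\E[X]|$ is $2$-Lipschitz in $L^1$. Therefore $c$ is continuous in $L^1$, and $c_X-c_Y\ge\frac8{30}\E[X-Y]$ whenever $X\ge Y$ almost surely. The four regularity axioms follow. Since $\psi(2t)=2\psi(t)$, the functional $c$ satisfies \eqref{eq:I}. By Theorem \ref{th:const}, (SKI) holds and $x\oplus y=(x+y)/2$.

Let $h(t)=M(t,0)=t/2+\psi(t)/60$ for $t\ge0$, which is strictly increasing. If (RS) held, its case $z'=y=0$ would give $h(M(x,z))=M(h(x),h(z))$ for $x\ge z\ge0$. Applying $h$ to \eqref{eq:def} and using uniqueness, we would get $h(x\oplus y)=h(x)\oplus h(y)$ for $x,y\ge0$. Then $h$ would be affine, which it is not.
\end{proof}

\section{A functional equation for preference averages}\label{ap:key}

This appendix proves Proposition \ref{pr:key}, whose hypotheses are in force throughout. Write $f_z(x)=x\oplus z$. The \emph{reflection} $\widetilde M(x,y)=-M(-y,-x)$ has the average $-((-x)\oplus(-y))$, and it satisfies the hypotheses of case (b) or (c) whenever $M$ does.

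\begin{lemma}\label{le:first}
\begin{enumerate}[(i)]
\item If $x>y$, then $M(x,y)\notin\{x,y\}$.
\item Let $x>y$. If $M(x,y)>y$, then $x\oplus y>y$. If $M(x,y)<x$, then $x\oplus y<x$.
\item If $M$ is continuous, then so is $\oplus$. In case (c), continuity of $M$ on $\{x\ge y\}$ suffices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M(x,y)$ equals $x$ or $y$, then substitution shows that both $z=x$ and $z=y$ solve \eqref{eq:def}, contrary to uniqueness.

(ii) Put $w=M(x,y)$. If $x\oplus y=y$, then \eqref{eq:def} reads $M(w,y)=w$, which (i) excludes when $w>y$. If $x\oplus y=x$, it reads $M(x,w)=w$, which (i) excludes when $w<x$.

(iii) Let $(x_n,y_n)\to(x,y)$ with $x_n\ge y_n$. Every limit point of the bounded sequence $(x_n\oplus y_n)$ lies in $[y,x]$ and solves \eqref{eq:def}, so it equals $x\oplus y$. In case (c), $M(x,z)\ge z\ge M(z,y)$ for $z\in[y,x]$, so only values of $M$ on $\{x\ge y\}$ occur.
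\end{proof}

\begin{lemma}\label{le:sd}
For $x>y$ we have $y<x\oplus y<x$. Moreover,
\begin{equation}\label{eq:sd}
(x\oplus y)\oplus z=(x\oplus z)\oplus(y\oplus z)\qquad\text{whenever }x>y\text{ and }x\oplus z>y\oplus z.
\end{equation}
\end{lemma}

\begin{proof}
Apply $f_z$ to the equation that defines $x\oplus y$. By \eqref{eq:D}, the point $f_z(x\oplus y)$ solves \eqref{eq:def} for the pair $(f_z(x),f_z(y))$. Hence \eqref{eq:sd} follows if \eqref{eq:def} has only one solution in all of $J$. It also follows if $f_z$ is monotone, because this point then lies in $[f_z(y),f_z(x)]$.

\emph{Case (c).} Here $y<M(x,y)<x$ for $x>y$, so the first claim follows from Lemma \ref{le:first}(ii). The left side of \eqref{eq:def} is strictly increasing in $z\in\R$, so \eqref{eq:sd} holds.

\emph{Case (a).} By Lemma \ref{le:first}(i), $y<M(x,y)<x$ for $x>y$, and the first claim follows again. Let $L$ be a level set of the continuous function $f_z$. It is closed in $J$. By \eqref{eq:D}, for any $x>y$ in $L$ it contains the point $M(x,y)\in(y,x)$. So $L$ is an interval. A continuous function on an interval whose level sets are intervals is monotone, and \eqref{eq:sd} follows.

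\emph{Case (b).} The set $\{x>y\}$ is connected. By Lemma \ref{le:first}(i), one of the three conditions $y<M(x,y)<x$, $M(x,y)>x$, and $M(x,y)<y$ therefore holds on all of it. The first is covered by case (a), and reflection turns the third into the second. So assume that $M(x,y)>x$ whenever $x>y$. By Lemma \ref{le:first}(ii),
\begin{equation}\label{eq:above}
f_y(x)>y\qquad\text{for }x>y.
\end{equation}
We show that every $f_z$ is injective. Fix $y$ and let
$$T=\{z\in\R:f_z(x)=f_z(y)\text{ for some }x>y\}.$$
Suppose that $z\in T$, with witness $x>y$. For $z'\le z$, \eqref{eq:E} and \eqref{eq:D} give
$$M(x,y)\oplus M(z,z')=M(x\oplus z,\,y\oplus z')=M(y\oplus z,\,y\oplus z')=y\oplus M(z,z').$$
Since $M(x,y)>y$, this shows that $M(z,z')\in T$. By continuity, $T\supseteq[z,M(z,z-1)]$. The sequence $z_0=z$, $z_{n+1}=M(z_n,z_n-1)$ is increasing. It is unbounded, since a finite limit $\ell$ would satisfy $M(\ell,\ell-1)=\ell$. Thus $T\supseteq[z,\infty)$. By \eqref{eq:above}, $y\notin T$, so $z>y$.

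It follows that $f_z(y)\le z$. By \eqref{eq:above}, the closed set $L=\{t:f_z(t)=f_z(y)\}$ is contained in $(-\infty,z]$. It contains $x$, so it has a maximum $b>y$. But $M(b,y)\in L$ by \eqref{eq:D}, and $M(b,y)>b$. This contradiction shows that $T$ is empty.

Every $f_z$ is therefore continuous and injective, hence monotone, and \eqref{eq:sd} holds. For $x>y$ we also get $x\oplus y=f_x(y)\ne f_x(x)=x$. Together with \eqref{eq:above}, this proves the first claim.
\end{proof}

Let $\D_n=\{k2^{-n}:0\le k\le2^n\}$ and $\D=\bigcup_n\D_n$. Given $a<b$ in $J$, define the \emph{dyadic scale} $\gamma:\D\to[a,b]$ recursively. Put $\gamma(0)=a$ and $\gamma(1)=b$, and put $\gamma((s+t)/2)=\gamma(s)\oplus\gamma(t)$ for neighbors $s,t$ in $\D_n$. By Lemma \ref{le:sd}, $\gamma$ is strictly increasing.

\begin{lemma}\label{le:dyadic}
For all $s,t\in\D$, $\gamma(s)\oplus\gamma(t)=\gamma((s+t)/2)$.
\end{lemma}

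\begin{proof}
Call the pair $\{s,t\}$ \emph{good} if this equality holds. Equal points, and neighbors in any $\D_n$, form good pairs. Suppose that $s>t$ and that $\{s,t\}$, $\{s,r\}$, and $\{t,r\}$ are good. Since $\gamma$ is strictly increasing, \eqref{eq:sd} applies to $\gamma(s),\gamma(t),\gamma(r)$, and it gives
\begin{equation}\label{eq:rule}
\Big\{\frac{s+t}2,\,r\Big\}\text{ is good}\iff\Big\{\frac{s+r}2,\,\frac{t+r}2\Big\}\text{ is good}.
\end{equation}

We first show by induction that two points of $\D_n$ at distance $2^{1-n}$ form a good pair. This is clear for $n=1$. For $n\ge2$, the two points are either neighbors in $\D_{n-1}$, or they are $r\pm2^{-n}$ with $r\in\D_{n-1}\cap(0,1)$. In the second case, apply \eqref{eq:rule} with $s,t=r\pm2^{1-n}$. The pair $\{s,t\}$ is good by induction, the pairs $\{s,r\}$ and $\{t,r\}$ are neighbors, and the left side of \eqref{eq:rule} is $\{r,r\}$.

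Next, all pairs in $\D_0$ are good. Suppose that all pairs in $\D_n$ are good, and write $q\in\D_{n+1}\setminus\D_n$ as $(s+t)/2$ with neighbors $s>t$ in $\D_n$. If $r\in\D_n$, the right side of \eqref{eq:rule} is a pair of neighbors in $\D_{n+1}$, so $\{q,r\}$ is good. If $r\in\D_{n+1}\setminus\D_n$, then $\{s,r\}$ and $\{t,r\}$ are good by what was just shown. The right side of \eqref{eq:rule} now consists of two points of $\D_{n+2}$ at distance $2^{-n-1}$, which form a good pair by the previous paragraph. Thus all pairs in $\D_{n+1}$ are good.
\end{proof}

\begin{lemma}\label{le:cont}
In case (c), $M$ is continuous on $\{x\ge y\}$.
\end{lemma}

\begin{proof}
Fix $a<b$ with dyadic scale $\gamma$. Let $\Delta=\{(s,t)\in\D^2:s\ge t\}$ and $\Gamma(s,t)=M(\gamma(s),\gamma(t))$. By \eqref{eq:E} and Lemma \ref{le:dyadic}, $\Gamma((P+Q)/2)=\Gamma(P)\oplus\Gamma(Q)$ for $P,Q\in\Delta$. Repeated bisection shows that
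\begin{equation}\label{eq:between}
\Gamma((1-\lambda)P+\lambda Q)\text{ lies between }\Gamma(P)\text{ and }\Gamma(Q),\qquad P,Q\in\Delta,\ \lambda\in\D.
\end{equation}

\emph{Step 1: $\gamma(\D)$ is dense in $[a,b]$.} Otherwise $\gamma$ has a jump. That is, either $\sup_{s<\sigma}\gamma(s)<\inf_{s\ge\sigma}\gamma(s)$ for some $\sigma\in(0,1]$, or $\sup_{s\le\sigma}\gamma(s)<\inf_{s>\sigma}\gamma(s)$ for some $\sigma\in[0,1)$. Reflection replaces $\gamma$ by $s\mapsto-\gamma(1-s)$ and exchanges these two cases. So assume that $\sigma\in(0,1]$ and
$$p:=\sup_{s<\sigma}\gamma(s)<q:=\inf_{s\ge\sigma}\gamma(s).$$
Let $\bar\gamma$ be an increasing extension of $\gamma$ to $[0,1]$. The increasing functions $t\mapsto M(p,\bar\gamma(t))$ and $t\mapsto M(q,\bar\gamma(t))$ have a common point of continuity in $(0,\sigma)$, and the first is strictly smaller there. Taking dyadic $t_1<t_2<\sigma$ near that point, we get
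$$r:=M(p,\gamma(t_2))<M(q,\gamma(t_1)).$$
Since $\gamma(t_2)<p$, we have $r<p$. Hence $\gamma(d)>r$ for some dyadic $d<\sigma$.

Choose a dyadic $\lambda\in(0,1)$ so small that $(1-\lambda)t_1+\lambda d\le t_2$. Then choose a dyadic $s\in[\sigma,1]$ so close to $\sigma$ that $(1-\lambda)s+\lambda d<\sigma$. For $P=(s,t_1)$ and $Q=(d,d)$, monotonicity of $M$ gives
$$\Gamma(P)\ge M(q,\gamma(t_1))>r,\qquad\Gamma(Q)=\gamma(d)>r,\qquad\Gamma((1-\lambda)P+\lambda Q)\le M(p,\gamma(t_2))=r.$$
This contradicts \eqref{eq:between}. So $\gamma(\D)$ is dense, and $\gamma$ extends to an increasing homeomorphism from $[0,1]$ onto $[a,b]$.

\emph{Step 2: continuity.} At diagonal points, $M$ is continuous because it lies between its arguments. Let $x>y$ and choose $a<y$ and $b>x$. Write $(x,y)=(\gamma(s_0),\gamma(t_0))$ and $P_0=(s_0,t_0)$, so that $0<t_0<s_0<1$. With $\ll$ denoting strict inequality in both coordinates, put
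$$\alpha=\sup\{\Gamma(P):P\in\Delta,\ P\ll P_0\},\qquad\beta=\inf\{\Gamma(P):P\in\Delta,\ P_0\ll P\}.$$
Since $M$ is increasing, $\alpha\le\beta$, and equality implies continuity at $(x,y)$.

Suppose that $\alpha<\beta$. By Step 1 there are $d_1<d_2$ in $\D$ with $\alpha<\gamma(d_1)<\gamma(d_2)<\beta$. Put $D_i=(d_i,d_i)$. For dyadic $\lambda\in(0,1)$, the points $Q\in\R^2$ satisfying
$$(1-\lambda)Q+\lambda D_1\ll P_0\ll(1-\lambda)Q+\lambda D_2$$
form a nonempty open square, which shrinks to $P_0$ as $\lambda\to0$. For small $\lambda$ it therefore contains some $Q\in\Delta$. Now $\Gamma((1-\lambda)Q+\lambda D_1)\le\alpha<\Gamma(D_1)$, so \eqref{eq:between} gives $\Gamma(Q)\le\alpha$. Likewise $\Gamma((1-\lambda)Q+\lambda D_2)\ge\beta>\Gamma(D_2)$, so $\Gamma(Q)\ge\beta$. This contradiction proves that $\alpha=\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
By Lemmas \ref{le:first}(iii) and \ref{le:cont}, $\oplus$ is continuous in all three cases. Fix $a<b$ in $J$, and let $K$ be the closure of $\gamma(\D)$. By Lemma \ref{le:dyadic} and continuity, $K$ is closed under $\oplus$. If $(p,q)$ were a component of $[a,b]\setminus K$, then $p\oplus q\in K\cap(p,q)$ by Lemma \ref{le:sd}, which is impossible. Hence $K=[a,b]$, and $\gamma$ extends to an increasing homeomorphism from $[0,1]$ onto $[a,b]$. By continuity, its inverse satisfies \eqref{eq:mid} on $[a,b]$.

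Two continuous strictly increasing solutions of \eqref{eq:mid} on an interval differ by a positive affine transformation. Fix $a_0<b_0$ in $J$. On each compact subinterval of $J$ containing these two points, normalize the solution by $u(a_0)=0$ and $u(b_0)=1$. The normalized solutions agree on overlaps, and together they define the required function $u$ on $J$.
\end{proof}

\end{document}
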